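# Higher-Order Asymptotics for Minimizers of Landau-de Gennes with a Magnetic Field and Tangential Anchoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Landau-de Gennes minimizers around a large particle with strong tangential anchoring and a constant magnetic field. Bronsard, Louizos and Stantejsky found the leading term of the minimal energy for $C^{2,1}$ particles when the magnetic coherence length $\eta$ is much larger than the nematic one $\xi$. We remove the condition on $\eta/\xi$ and allow edges and corners. This rests on a proof of their conjecture that the longitudinal anchoring direction is optimal for every field strength. Under their original hypotheses we then obtain the next term, which involves the mean curvature. For non-degenerate shapes we also obtain a third term, of order $\eta|\ln\eta|$, which is the energy of the boojums. Finally, the averaged length of line defects tends to zero, with no condition on $\eta|\ln\xi|$.

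**Keywords:** Energy expansion, boundary layer, tangential anchoring, boojums, line defects, Landau-de Gennes energy.

## 1 Introduction

A magnetic field confines the distortion of a nematic around a large particle to a thin layer. For normal anchoring this layer was analysed in [1, 2]. For tangential anchoring, Bronsard, Louizos and Stantejsky treated the sphere in [5] and general $C^{2,1}$ particles in [6]. Boundary point defects (boojums) have been studied in models without a field in [4, 10, 13]. In the results of [5, 6] neither the boojums nor the curvature of the particle contribute to the energy. Our aim is to find their contributions and to cover all field strengths.

We use the model of [6]. Let $\mathcal S_0$ be the space of traceless symmetric $3\times3$ matrices. Set $Q_n=n\otimes n-\frac13I$, $\mathcal N=\{Q_n:n\in\mathbb S^2\}$ and $Q_\infty=Q_{e_3}$. The particle $\mathcal D$ has boundary $\mathcal M$, outer normal $\nu$ and complement $\Omega$. The energy is
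$$E_{\xi,\eta}(Q;U)=\int_U\frac12|\nabla Q|^2+\frac1{\xi^2}f(Q)+\frac1{\eta^2}g(Q)\,dx,$$
$$f(Q)=\frac29-\frac12|Q|^2-\operatorname{tr}Q^3+\frac34|Q|^4,\qquad g(Q)=\sqrt{\frac23}-\frac{Q_{33}}{|Q|},\qquad g(0)=0.$$
The function $g\ge0$ is bounded and lower semicontinuous, and
$$g(Q_n)=a^2(1-n_3^2),\qquad a:=(3/2)^{1/4}=\tfrac12\sqrt[4]{24}.$$
We also recall that $f\ge c\operatorname{dist}^2(\cdot,\mathcal N)$ [7, Lemma 14], and that $\lambda^2f+g\ge c(\lambda)|Q-Q_\infty|^2$ for $\lambda>0$ [1].

The admissible class $\mathcal A$ consists of all $Q\in Q_\infty+H^1(\Omega;\mathcal S_0)$ whose trace is a.e. of the form $Q_n$ with $n\cdot\nu=0$. Throughout, $Q_{\xi,\eta}$ is a minimizer in $\mathcal A$. The main theorems of [6] give, for $\mathcal M$ of class $C^{2,1}$, $\eta\to0$ and $\eta/\xi\to\infty$,
$$\eta E_{\xi,\eta}(Q_{\xi,\eta})\to\sqrt[4]{24}\int_{\mathcal M}\Big(1-\sqrt{1-\nu_3^2}\Big)d\mathcal H^2.\tag{1.1}$$
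They also localize this limit to the sets $\mathcal C_{r_0}(U)=\{\omega+r\nu(\omega):\omega\in U,\ 0<r<r_0\}$. Here $r_0$ is so small that these coordinates are injective and $r_0|\kappa_i|\le\frac12$. The principal curvatures $\kappa_i$ are signed so that the unit ball has $\kappa_i=1$.

The layer is governed by a one-dimensional problem. For $\lambda\in[0,\infty]$ and $P\in H^1_{loc}([0,\infty);\mathcal S_0)$ let
$$\mathfrak e_\lambda(P)=\tfrac12|P'|^2+\lambda^2f(P)+g(P),\qquad F_\lambda(P)=\int_0^\infty\mathfrak e_\lambda(P)\,dt,$$
with $\infty\cdot0=0$. Define
$$d_\lambda(\theta)=\min\{F_\lambda(P):P(0)=Q_n\},\qquad \theta=\arccos|n_3|\in[0,\tfrac\pi2].$$
The minimum depends only on $\theta$, by invariance under rotations about $e_3$. On $\mathcal M$ we set
$$X=e_3-\nu_3\nu,\qquad \vartheta=\arccos|X|=\arcsin|\nu_3|,\qquad v^*=X/|X|\quad\text{where }X\neq0.$$
Thus $\vartheta$ is the least angle between $e_3$ and a tangent vector, and it is attained by the longitudinal direction $v^*$.

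**Theorem 1.1 (Optimal Anchoring Direction).** *For every $\lambda\in[0,\infty]$, the function $d_\lambda$ is strictly increasing. Hence, where $X\ne0$, the only unit tangent vectors of least transition energy are $\pm v^*$.*

The optimality of $v^*$ was proved in [5] for $\lambda\in\{0,\infty\}$ and conjectured there for all $\lambda$.

For the leading term we need only the following regularity.

**(R)** *$\mathcal D$ is the closure of a bounded Lipschitz open set. There is a unit tangent field $v^0\in H^{1/2}(\mathcal M;\mathbb R^3)$ such that $\nu$ and $v^0$ are locally Lipschitz on a relatively open set $\mathcal M'\subset\mathcal M$ of full measure.*

All $C^{1,1}$ particles and all Lipschitz polyhedra satisfy (R), see Section 7. Under (R) the class $\mathcal A$ is non-empty, and the direct method of [6, Proposition 1.1] gives a minimizer.

**Theorem 1.2 (All Field Strengths).** *Assume (R), $\eta\to0$ and $\eta/\xi\to\lambda\in[0,\infty]$. Then*
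$$\eta E_{\xi,\eta}(Q_{\xi,\eta})\to\int_{\mathcal M}d_\lambda(\vartheta)\,d\mathcal H^2,$$
*and the boundary director satisfies $|n_3|\to\sqrt{1-\nu_3^2}$ in measure. If $\mathcal M$ is $C^{1,1}$, then $\eta E_{\xi,\eta}(Q_{\xi,\eta};\mathcal C_{r_0}(U))\to\int_Ud_\lambda(\vartheta)$ for every measurable $U\subset\mathcal M$.*

We show below that there is an absolute constant $\lambda_0$ such that, for $\lambda\ge\lambda_0$, all minimizers $P$ for $d_\lambda(\theta)$ have the same energy density. We may therefore define
$$m_\lambda(\theta)=\int_0^\infty t\,\mathfrak e_\lambda(P)\,dt,\qquad \mathcal L_{\xi,\eta}=\frac1\eta\int_{\mathcal M}d_{\eta/\xi}(\vartheta)+\int_{\mathcal M}\mathsf H\,m_{\eta/\xi}(\vartheta),\qquad \mathsf H=\kappa_1+\kappa_2.$$

**Theorem 1.3 (Curvature Term).** *If $\mathcal M$ is $C^{2,1}$, then as $\eta\to0$, uniformly in $0<\xi\le\eta/\lambda_0$,*
$$E_{\xi,\eta}(Q_{\xi,\eta})=\mathcal L_{\xi,\eta}+o(1).$$
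*Moreover, uniformly in $\theta$,*
$$\begin{aligned}d_\lambda(\theta)&=2a(1-\cos\theta)-\frac{7}{8a\lambda^2}(1-\cos\theta)^2(2+\cos\theta)+O(\lambda^{-3}),\\ m_\lambda(\theta)&=2\ln\frac2{1+\cos\theta}+O(\lambda^{-1}).\end{aligned}\tag{1.2}$$

No assumption is made here on the set $Z=\{\nu=\pm e_3\}$, where $v^*$ is undefined. It may contain curves or flat pieces.

**Theorem 1.4 (Boojum Term).** *Let $\mathcal M$ be $C^{2,1}$ with $\kappa_1\kappa_2\neq0$ on $Z$. If $\eta\to0$ and $\eta/\xi\to\infty$, then*
$$E_{\xi,\eta}(Q_{\xi,\eta})=\mathcal L_{\xi,\eta}+\big(\mathsf B+o(1)\big)\eta|\ln\eta|,\qquad \mathsf B=\frac{2\pi}{3a}\sum_{Z}\Big(1+\Big|\frac{\kappa_1}{\kappa_2}\Big|+\Big|\frac{\kappa_2}{\kappa_1}\Big|\Big).$$

If in addition $\xi=O(\eta^2)$, then (1.2) makes all three terms explicit:
$$E_{\xi,\eta}(Q_{\xi,\eta})=\frac{\sqrt[4]{24}}\eta\int_{\mathcal M}\Big(1-\sqrt{1-\nu_3^2}\Big)+2\int_{\mathcal M}\mathsf H\ln\frac2{1+\sqrt{1-\nu_3^2}}+\big(\mathsf B+o(1)\big)\eta|\ln\eta|.\tag{1.3}$$

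Let $\mathcal B\subset\mathcal S_0$ be the set of tensors whose two largest eigenvalues coincide. As in [6, 8], line defects are described by the sets $\{Q-A\in\mathcal B\}$ for small $A\in\mathcal S_0$.

**Theorem 1.5 (Line Defects).** *Let $\mathcal M$ be $C^{2,1}$, $\eta\to0$ and $\eta/\xi\to\infty$. For every $0<\delta^*<\operatorname{dist}(\mathcal N,\mathcal B)$,*
$$\int_{|A|<\delta^*}\mathcal H^1\big(\{x\in\Omega:Q_{\xi,\eta}(x)-A\in\mathcal B\}\big)\,dA\to0.$$
*Under the hypotheses of Theorem 1.4, this integral is $O(\eta|\ln\eta|)$.*

In [6, Theorem 5.1] the defects are shown to vanish in the flat norm when $\eta|\ln\xi|\to\beta\in(0,\infty]$, and the case $\eta|\ln\xi|\to0$ is left open. Theorem 1.5 covers both cases and controls length. We do not prove that line defects are absent for fixed small $\xi$ and $\eta$.

Several tools are borrowed. The ray-by-ray lower bound and the profile for $\lambda=\infty$ come from [1]. We use the projection method of Hardt, Kinderlehrer and Lin [9], the ball construction of Jerrard and Sandier [11, 12], and the averaging over $A$ of Canevari and Orlandi [8]. Curvature corrections for scalar transition layers go back at least to [3].

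The new ingredients are a contraction of $\mathcal S_0$ which lowers both potentials, a stability estimate for profiles that is uniform in $\lambda$, and a boundary field whose cost is $o(1)$ for arbitrary $Z$.

**Organization of the paper.** Section 2 treats the one-dimensional problem and proves Theorem 1.1. Sections 3 and 4 contain the lower and upper bounds for Theorems 1.2 and 1.3. Theorems 1.4 and 1.5 are proved in Sections 5 and 6, and Section 7 gives examples.

## 2 Optimal Profiles

Radial truncation at $|Q|=\sqrt{2/3}$ preserves $g$, does not increase the gradient, and strictly lowers $f$ wherever it acts. Hence $|Q_{\xi,\eta}|\le\sqrt{2/3}$, and profiles may be assumed to obey the same bound.

**Lemma 2.1.** *Let $\lambda_k\to\lambda\in[0,\infty]$ and $\tau_k\to\infty$, and let $J_k\ge\frac14$ tend to $1$ locally uniformly. Suppose that $P_k(0)\in\mathcal N$ and that $\int_0^{\tau_k}\mathfrak e_{\lambda_k}(P_k)J_k$ is bounded. Then a subsequence converges locally uniformly and weakly in $H^1_{loc}$ to some $P$, and along it $F_\lambda(P)\le\liminf\int_0^{\tau_k}\mathfrak e_{\lambda_k}(P_k)J_k$.*

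*Proof.* The sequence is bounded in $H^1(0,L)$ for each $L$. Use a diagonal argument, weak lower semicontinuity, and Fatou's lemma for the lower semicontinuous potentials. ∎

In particular the minimum defining $d_\lambda$ is attained. If $F_\infty(P)<\infty$, then $P=Q_n$ with $n$ continuous, and we may choose the sign so that $n(t)\to e_3$. With $\psi=\arccos n_3$,
$$F_\infty(P)\ge\int_0^\infty\psi'^2+a^2\sin^2\psi=2a(1-\cos\psi(0))+\int_0^\infty(\psi'+a\sin\psi)^2.\tag{2.1}$$
So $d_\infty(\theta)=2a(1-\cos\theta)$, as in [1]. Minimizers follow a meridian with angle $\psi_\theta$, where $\tan(\psi_\theta/2)=e^{-at}\tan(\theta/2)$. We write $\psi_*=\psi_{\pi/2}$, so that $\sin\psi_*=\operatorname{sech}(at)$.

Clearly $d_\lambda\le d_\infty$. Placing a piece of this profile in front of a path shows that $d_\lambda$ is $2a$-Lipschitz.

### 2.1 A contraction of $\mathcal S_0$

For $p=(\rho,y)\in\mathbb R^2$ and $\psi\in\mathbb R$, put $n=(\sin\psi,0,\cos\psi)$, $m=\partial_\psi n$ and
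$$T(p,\psi)=\frac\rho{\sqrt2}(n\otimes n-m\otimes m)+\frac y{\sqrt6}(n\otimes n+m\otimes m-2e_2\otimes e_2).$$
With $p_*=(1/\sqrt2,1/\sqrt6)$ we have $T(p_*,\psi)=Q_n$, and
$$|dT|^2=|dp|^2+4\rho^2d\psi^2,\qquad T_{33}=p\cdot p_*-\sqrt2\rho\sin^2\psi.\tag{2.2}$$

If $Q$ has eigenvalues $\mu_1\ge\mu_2\ge\mu_3$, let $p(Q)=\big((\mu_1-\mu_2)/\sqrt2,\,-\sqrt{3/2}\,\mu_3\big)$. If $\mu_1>\mu_2$, let $\theta(Q)\in[0,\frac\pi2]$ be the angle between $e_3$ and the leading eigenline. For $\sigma\in[0,1]$ define
$$\Pi_\sigma Q=T\big(p(Q),\sigma\theta(Q)\big).$$
When $\mu_1=\mu_2$ the angle is irrelevant, so $\Pi_\sigma$ is continuous on $\mathcal S_0$.

**Lemma 2.2.** *The map $\Pi_\sigma$ is $1$-Lipschitz and preserves $f$. For $Q\ne0$, with $p=p(Q)$ and $\theta=\theta(Q)$,*
$$g(Q)-g(\Pi_\sigma Q)\ge\sqrt2\,\frac\rho{|p|}\big(\sin^2\theta-\sin^2\sigma\theta\big)\ge0.$$

*Proof.* The map preserves eigenvalues, hence $f$ and the norm. Expanding $e_3$ in an eigenbasis gives
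$$Q_{33}\le\mu_1\cos^2\theta+\mu_2\sin^2\theta=T(p,\theta)_{33}.$$
Together with (2.2), this is the inequality for $g$.

Along a segment of matrices with simple eigenvalues and orthonormal eigenvectors $n^i$,
$$|Q'|^2=\sum_i\mu_i'^2+2\sum_{i<j}(\mu_i-\mu_j)^2\big((n^i)'\cdot n^j\big)^2\ge|p'|^2+4\rho^2|(n^1)'|^2.$$
Since $|\theta'|\le|(n^1)'|$ a.e., (2.2) gives $|(\Pi_\sigma Q)'|\le|Q'|$. Matrices with a multiple eigenvalue form a set of codimension two, so segments avoiding them are dense among all segments. The Lipschitz bound follows by continuity. ∎

*Proof of Theorem 1.1.* Let $P$ be a minimizer for $d_\lambda(\theta)$ with $\theta>0$, and let $\sigma<1$. The path $\Pi_\sigma P$ is a competitor for $d_\lambda(\sigma\theta)$. By Lemma 2.2 its energy density is at most that of $P$. By continuity of $P$, it is strictly smaller on an interval $(0,t_0)$. Hence $d_\lambda(\sigma\theta)<d_\lambda(\theta)$. ∎

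The next lemma shows that requiring $P(\infty)=Q_\infty$, as in [5], does not change the infimum.

**Lemma 2.3.** *For $\varepsilon>0$ and $n\in\mathbb S^2$ there is a bounded path $P$ from $Q_n$, equal to $Q_\infty$ for large $t$, with $F_\lambda(P)\le d_\lambda(\theta(Q_n))+\varepsilon$.*

*Proof.* For $\lambda=\infty$, cut off $\psi_\theta$. For $\lambda<\infty$, take a bounded minimizer. Along some sequence $t_i\to\infty$, it converges to a zero $\bar P$ of $\lambda^2f+g$. Join $P(t_i)$ to $\bar P$ at unit speed, at a cost $O(|P(t_i)-\bar P|)$. If $\lambda>0$, then $\bar P=Q_\infty$. If $\lambda=0$, then $g$ vanishes on the segment $[\bar P,Q_\infty]$, and running through it slowly costs arbitrarily little. ∎

### 2.2 Stability for large $\lambda$

The proof of Lemma 2.2 also gives $\operatorname{dist}(Q,\mathcal N)=|p(Q)-p_*|$. If $P(0)\in\mathcal N$, Young's inequality yields
$$\int_0^t\mathfrak e_\lambda(P)\ge c\lambda\operatorname{dist}^2(P(t),\mathcal N).\tag{2.3}$$

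Write $p=p_*+q$ and $u=(q,\psi)$, and identify $u$ with $T(p,\psi)$. Then
$$\mathfrak e_\lambda(u)=\frac12|q'|^2+2\rho^2\psi'^2+\lambda^2f(p)+\Big(|p_*|-\frac{p\cdot p_*}{|p|}\Big)+\sqrt2\frac\rho{|p|}\sin^2\psi,\tag{2.4}$$
where $f(p)=\frac29-\frac12|p|^2-\frac{3y\rho^2-y^3}{\sqrt6}+\frac34|p|^4$. One computes $D^2f(p_*)=3I$.

Fix $q_0>0$ such that $\rho\ge\frac12$ and $D^2f\ge2I$ for $|q|\le q_0$. Set
$$\mathcal U_\theta=\{u\in H^1(0,\infty):u(0)=(0,\theta),\ |q|\le q_0,\ 0\le\psi\le\tfrac\pi2\},\qquad \|u\|_\lambda^2=\|u\|_{H^1}^2+\lambda^2\|q\|_{L^2}^2.$$
Under these pointwise constraints, and for $\lambda\ge1$, the density $\mathfrak e_\lambda(u)$ is comparable to $N(u)^2$, where $N(u)=|u'|+|u|+\lambda|q|$.

From now on $\lambda\ge\lambda_0$, with $\lambda_0$ large. By (2.3), a path of energy at most $20$ which starts in $\mathcal N$ has $|q|\le q_0$. Applying $\Pi_1$, we get $d_\lambda(\theta)=\min_{\mathcal U_\theta}F_\lambda$.

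We say that $u$ *decays* if $\int_t^\infty\mathfrak e_\lambda(u)\le Ce^{-t/C}$ for all $t$, with an absolute constant $C$. From (2.4),
$$|\mathfrak e_\lambda(u)-\mathfrak e_\lambda(\tilde u)|\le C\big(N(u)+N(\tilde u)\big)N(u-\tilde u)+C|q-\tilde q|N(u)^2.$$
So if $u,\tilde u\in\mathcal U_\theta$ both decay, the Cauchy-Schwarz inequality gives
$$\int_0^\infty t\,|\mathfrak e_\lambda(u)-\mathfrak e_\lambda(\tilde u)|\,dt\le C\|u-\tilde u\|_\lambda.\tag{2.5}$$

**Lemma 2.4.** *Let $\tau\in[1,\infty]$ and $\frac14\le J\le\frac94$. Suppose that $u$ satisfies the above pointwise constraints and minimizes $\int_0^\tau\mathfrak e_\lambda(u)J$ for its initial value, with minimum at most $5$. Then $\int_t^\tau\mathfrak e_\lambda(u)\le Ce^{-t/C}$.*

*Proof.* Replace $u$ after time $t$ by
$$s\mapsto\big(q(t)e^{-\lambda(s-t)},\ \psi(t)e^{-(s-t)}\big).\tag{2.6}$$
This continuation has energy at most $C(\lambda|q(t)|^2+\psi(t)^2)\le C\mathfrak e_\lambda(u)(t)$. By minimality, $G(t)=\int_t^\tau\mathfrak e_\lambda(u)$ satisfies $G\le-CG'$ a.e. ∎

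Let $u_\theta=(0,\psi_\theta)$.

**Proposition 2.5.** *There are $\lambda_0,\delta_0,c,C>0$ such that, for $\lambda\ge\lambda_0$, the functional $F_\lambda$ has a unique minimizer $u_{\lambda,\theta}$ in $\mathcal U_\theta$. It decays, and:*

1. *If $u\in\mathcal U_\theta$ and $F_\lambda(u)\le d_\lambda(\theta)+\delta_0$, then $F_\lambda(u)\ge d_\lambda(\theta)+c\|u-u_{\lambda,\theta}\|_\lambda^2$.*
2. *$\|u_{\lambda,\theta}-u_{\lambda,\theta'}\|_{H^1}\le C|\theta-\theta'|$, and $u_{\lambda,0}=0$.*
3. *$\|u_{\lambda,\theta}-u_\theta\|_\lambda\le C/\lambda$, and (1.2) holds.*

*Proof.* **Step 1: almost minimizers are close to $u_\theta$.** Let $u\in\mathcal U_\theta$ satisfy $F_\lambda(u)\le d_\infty(\theta)+\delta$ with $\delta\le1$. By (2.3), $\|q\|_\infty\le C\lambda^{-1/2}$. Then (2.1) and (2.4) give
$$\|q'\|_{L^2}^2+\lambda^2\|q\|_{L^2}^2+\|\psi'+a\sin\psi\|_{L^2}^2\le C(\delta+\lambda^{-1/2}).$$
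The difference $w=\psi-\psi_\theta$ solves $w'+b(t)w=\psi'+a\sin\psi$ with $w(0)=0$. Here $0\le b\le a$, because both angles lie in $[0,\frac\pi2]$. Also $b\ge c$ for $t\ge1$, because there $\psi_\theta\le\psi_*(1)<\frac\pi2$. Duhamel's formula gives
$$\|u-u_\theta\|_\lambda^2\le C(\delta+\lambda^{-1/2}).$$

**Step 2: convexity.** The function $\tanh(at)$ is a positive solution of $-w''=2a^2\operatorname{sech}^2(at)\,w$ on $(0,\infty)$. Hence
$$\int\phi'^2\ge2a^2\int\operatorname{sech}^2(at)\,\phi^2\qquad\text{for }\phi\in H^1_0.$$
Since $\cos2\psi_\theta\ge1-2\operatorname{sech}^2(at)$, the form $\int\phi'^2+a^2\cos(2\psi_\theta)\phi^2$ is at least $a^2\|\phi\|_{L^2}^2$. It is therefore coercive on $H_0^1$, uniformly in $\theta$.

As $\psi_\theta'$ is bounded, (2.4) and Young's inequality now give, for $h=(k,\phi)\in H_0^1$,
$$D^2F_0(u)[h,h]\ge c\|h\|_{H^1}^2-C\|k\|_{L^2}^2\tag{2.7}$$
at $u=u_\theta$. The functional $F_0$ is smooth in $H^1$ near the compact family $\{u_\theta\}$. So (2.7) persists for $\|u-u_\theta\|_{H^1}\le\varepsilon_0$, with $\varepsilon_0$ independent of $\theta$. Adding $\lambda^2\int f$, we obtain on this ball
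$$D^2F_\lambda(u)[h,h]\ge c\|h\|_\lambda^2\qquad(\lambda\ge\lambda_0).\tag{2.8}$$

**Step 3: uniqueness, (1) and (2).** A minimizer in $\mathcal U_\theta$ minimizes among all paths, so $DF_\lambda$ vanishes there on $H_0^1$. Step 1 and (2.8) give uniqueness and (1). Lemma 2.4 gives the decay.

For $\theta'$ close to $\theta$, write
$$u_{\lambda,\theta'}-u_{\lambda,\theta}=h+(\theta'-\theta)\big(0,(1-t)_+\big),\qquad h\in H^1_0.$$
Test the difference of the two Euler-Lagrange equations with $h$. Since $f$ does not involve $\psi$, we get $c\|h\|_\lambda^2\le C|\theta'-\theta|\,\|h\|_{H^1}$. This proves (2).

**Step 4: expansion.** From (2.4) and $\psi_\theta'=-a\sin\psi_\theta$,
$$DF_\lambda(u_\theta)[(k,\phi)]=\int\ell\cdot k\quad\text{on }H_0^1,\qquad \ell=\frac{a^2}4\sin^2\psi_\theta\,(9\sqrt2,-\sqrt6).$$
Take $h=(k,\phi)=u_{\lambda,\theta}-u_\theta$. By (2.8), $0\ge\int\ell\cdot k+\frac c2\|h\|_\lambda^2$, so $\|h\|_\lambda\le C/\lambda$. Then (2.7) and Taylor's formula give
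$$d_\lambda(\theta)-d_\infty(\theta)\ge\int\ell\cdot k+\frac32\lambda^2\Big(1-\frac C\lambda\Big)|k|^2\ge-\frac{\|\ell\|_{L^2}^2}{6\lambda^2}-\frac C{\lambda^3}.$$
The competitor with $\phi=0$ and $k=-(\ell(t)-\ell(0)e^{-\lambda t})/(3\lambda^2)$ has $\|k\|_{H^1}^2\le C\lambda^{-3}$. It gives the reverse inequality up to $C\lambda^{-3}$. Substituting $dt=-d\psi/(a\sin\psi)$,
$$\frac16\|\ell\|_{L^2}^2=\frac{21}{8a}\int_0^\theta\sin^3\psi\,d\psi=\frac7{8a}(1-\cos\theta)^2(2+\cos\theta).$$

If $P$ is any minimizer for $d_\lambda(\theta)$, then $\Pi_1P=u_{\lambda,\theta}$. By Lemma 2.2 the two densities agree a.e., so $m_\lambda$ is well defined. Finally, (2.5) gives $m_\lambda=m_\infty+O(1/\lambda)$, where
$$m_\infty(\theta)=\int_0^\infty2a(1-\cos\psi_\theta)\,dt=2\int_0^\theta\tan\frac\psi2\,d\psi=2\ln\frac2{1+\cos\theta}.\qquad∎$$

## 3 The Lower Bound

Assume (R). Exhausting $\mathcal M'$ by compact sets, we find a measurable $r(\omega)>0$ on $\mathcal M'$ such that the segments $\{\omega+r\nu(\omega):0<r<r(\omega)\}$ are disjoint, lie in $\Omega$, and satisfy $r(\omega)|\kappa_i|\le\frac12$. If $\mathcal M$ is $C^{1,1}$, we take $r(\omega)=r_0$. Set
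$$P_\omega(t)=Q_{\xi,\eta}(\omega+\eta t\nu),\qquad J=(1+\eta t\kappa_1)(1+\eta t\kappa_2),\qquad \mathcal R(\omega)=\int_0^{r(\omega)/\eta}\mathfrak e_{\eta/\xi}(P_\omega)J\,dt.$$
For a.e. $\omega$, the path $P_\omega$ is in $H^1$ and starts at the trace of $Q_{\xi,\eta}$, so $\theta(P_\omega(0))\ge\vartheta$. Along any sequence with $\eta\to0$ and $\eta/\xi\to\lambda$, Lemma 2.1 and Theorem 1.1 give
$$\eta E_{\xi,\eta}(Q_{\xi,\eta})\ge\int_{\mathcal M}\mathcal R,\qquad \liminf\mathcal R(\omega)\ge d_\lambda(\vartheta(\omega))\quad\text{for a.e. }\omega.\tag{3.1}$$

For the rest of this section, $\mathcal M$ is $C^{2,1}$, $\lambda=\eta/\xi\ge\lambda_0$ and $\tau=r_0/\eta$. Let $\mathcal I(\omega)$ be the minimum of $\int_0^\tau\mathfrak e_\lambda(P)J$ over paths with $P(0)=Q_n$ and $n\perp\nu(\omega)$.

**Lemma 3.1.** *There is $C_0=C_0(\mathcal M)$ such that, for small $\eta$,*
$$\mathcal I\ge\mathcal I_0:=d_\lambda(\vartheta)+\eta\mathsf H\,m_\lambda(\vartheta)-C_0\eta^2.$$

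*Proof.* Testing with a rotation of $u_{\lambda,\vartheta}$ gives $\mathcal I\le\frac92a<5$ and $\mathcal I\le d_\lambda(\vartheta)+C\eta$. By Lemma 2.2 and (2.3), $\mathcal I$ is attained, up to a rotation about $e_3$, by some $u$ with $u(0)=(0,\vartheta)$ to which Lemma 2.4 applies.

Choose $t_1\in(\tau/2,\tau)$ with $\mathfrak e_\lambda(u)(t_1)\le Ce^{-\tau/C}$, and continue $u$ beyond $t_1$ by (2.6). The resulting $\tilde u\in\mathcal U_\vartheta$ decays. Since $J=1+\eta\mathsf Ht+O(\eta^2t^2)$,
$$\mathcal I\ge F_\lambda(\tilde u)+\eta\mathsf H\int_0^\infty t\,\mathfrak e_\lambda(\tilde u)-C\eta^2.$$
In particular $F_\lambda(\tilde u)\le d_\lambda(\vartheta)+C\eta$. Let $D=\|\tilde u-u_{\lambda,\vartheta}\|_\lambda$. Proposition 2.5(1) and (2.5) yield
$$\mathcal I\ge d_\lambda(\vartheta)+\eta\mathsf H\,m_\lambda(\vartheta)+cD^2-C\eta D-C\eta^2.$$
Minimizing over $D$ completes the proof. ∎

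Put $\mathcal E=\mathcal R-\mathcal I_0$, so that $\mathcal E\ge\mathcal R-\mathcal I\ge0$. Let $\mathcal C=\mathcal C_{r_0}(\mathcal M)$, and let $\nabla^\top$ be the part of the gradient orthogonal to the rays. Then
$$E_{\xi,\eta}(Q_{\xi,\eta})=\mathcal L_{\xi,\eta}-C_0\mathcal H^2(\mathcal M)\,\eta+\mathcal X,\tag{3.2}$$
where
$$\mathcal X:=\frac1\eta\int_{\mathcal M}\mathcal E+\frac12\int_{\mathcal C}|\nabla^\top Q_{\xi,\eta}|^2+E_{\xi,\eta}(Q_{\xi,\eta};\Omega\setminus\mathcal C)\ge0.$$
This is the lower bound in Theorem 1.3.

## 4 The Upper Bound

### 4.1 The leading term

We use the following projection lemma from [9]. Let $w\in H^1_{loc}(\overline\Omega;\mathbb R^3)$ have unit length on $\mathcal M$ and outside a bounded set $O$. Then there is an $\mathbb S^2$-valued map $n$ with the same trace, equal to $w$ outside $O$, such that $\int_O|\nabla n|^2\le C\int_O|\nabla w|^2$ with an absolute constant $C$. One takes $n=(\pi_b|_{\mathbb S^2})^{-1}\circ\pi_b\circ w$, where $\pi_b(x)=(x-b)/|x-b|$ and $b\in B_{1/2}$ is chosen by averaging.

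**Proposition 4.1.** *Under the hypotheses of Theorem 1.2, $\limsup\eta E_{\xi,\eta}(Q_{\xi,\eta})\le\int_{\mathcal M}d_\lambda(\vartheta)$.*

*Proof.* Fix a small $\varepsilon>0$. Choose finitely many open sets $U_j\Subset\mathcal M'$ with disjoint closures, covering $\mathcal M$ up to measure $\varepsilon$, on each of which $\nu$, $v^0$ and $\vartheta$ oscillate by at most $\varepsilon$. Pick $\omega_j\in U_j$ and a unit tangent vector $v_j$ at $\omega_j$ with $v_j\cdot e_3=\cos\vartheta(\omega_j)$. Let $P_j$ be the path from $Q_{v_j}$ given by Lemma 2.3.

Next choose Lipschitz cut-offs $\chi_j$, compactly supported in $U_j$ and equal to $1$ on open sets $U_j'$. The measure of $U_j\setminus U_j'$ can be made as small as we wish after $P_j$ is fixed.

Let $\alpha_j$ be the angle from $v^0(\omega_j)$ to $v_j$. Take a cut-off $\tilde\chi_j$, compactly supported in $U_j$ and equal to $1$ on $\operatorname{supp}\chi_j$. Rotate $v^0$ in the tangent plane by the angle $\sum_j\alpha_j\tilde\chi_j$. The resulting field $v$ belongs to $H^{1/2}$, and $|v-v_j|\le C\varepsilon$ on $\operatorname{supp}\chi_j$.

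For $\omega\in\operatorname{supp}\chi_j$, let $\gamma_j(\omega,\cdot)$ follow the short geodesic of $\mathcal N$ from $Q_{v(\omega)}$ to $Q_{v_j}$ in time $\varepsilon$, and then follow $P_j$. Its energy is at most $d_\lambda(\vartheta(\omega))+C\varepsilon$.

Suppose first that $\lambda<\infty$. Let $B$ be an $H^1$ extension of $Q_v$ near $\mathcal M$ with $|B|\le1$, and set
$$w^0=Q_\infty+\big(1-\operatorname{dist}(\cdot,\mathcal M)/\eta\big)_+(B-Q_\infty).$$
On the normal columns over $\operatorname{supp}\chi_j$, which we take of height $O(\eta)$, define
$$w=\chi_j(\omega)\,\gamma_j(\omega,r/\eta)+(1-\chi_j(\omega))\,w^0.$$
Elsewhere let $w=w^0$. Then $w\in\mathcal A$. There are three contributions to $\eta E_{\xi,\eta}(w)$.

- The columns over $U'_j$ give at most $\int_{U'_j}(d_\lambda(\vartheta)+C\varepsilon)+o(1)$.
- The remaining columns over $U_j$ give at most $C_j\mathcal H^2(U_j\setminus U_j')+o(1)$, with $C_j$ independent of $\chi_j$.
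- Outside the columns, $w\ne Q_\infty$ only within distance $\eta$ of the closed set $K=\mathcal M\setminus\bigcup U'_j$. Since $\mathcal M$ is Lipschitz, this region has volume at most $C\eta(\mathcal H^2(K)+o(1))$. The density there is at most $C(\eta^{-2}+|\nabla B|^2)$, so the contribution is at most $C\mathcal H^2(K)+o(1)$.

With suitable $\chi_j$, the sum is at most $\int_{\mathcal M}d_\lambda(\vartheta)+C\varepsilon+o(1)$.

If $\lambda=\infty$, carry out the same construction with directors in $\mathbb R^3$, using $v$ and $e_3$ in place of $Q_v$ and $Q_\infty$. The resulting $w$ has unit length on $\mathcal M$ and outside the last two regions. Apply the projection lemma and use $Q_n$ as the competitor. Then $f=0$ everywhere, and the last two estimates change only by an absolute factor. ∎

*Proof of Theorem 1.2.* By (3.1) and dominated convergence, $(d_\lambda(\vartheta)-\mathcal R)_+\to0$ in $L^1(\mathcal M)$. With Proposition 4.1, this shows that $\mathcal R\to d_\lambda(\vartheta)$ in $L^1$ and that $\eta E_{\xi,\eta}(Q_{\xi,\eta})-\int\mathcal R\to0$. Both energy statements follow.

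Pass to a subsequence with $\mathcal R\to d_\lambda(\vartheta)$ a.e. By Lemma 2.1, each limit point $\theta\ge\vartheta$ of $\theta(P_\omega(0))$ satisfies $d_\lambda(\theta)\le d_\lambda(\vartheta)$. Theorem 1.1 forces $\theta=\vartheta$, which gives the convergence in measure. ∎

### 4.2 The curvature term

Let $\mathcal M$ be $C^{2,1}$, let $\lambda=\eta/\xi\ge\lambda_0$, and set $\mathcal M_*=\{|X|<\frac14\}$. For a finite set $\mathcal P\subset\mathcal M_*$, put $s=\min\{1,\operatorname{dist}(\cdot,\mathcal P)\}$.

We call a unit tangent field $v$ *$(\mathcal P,\Lambda)$-admissible* if it is locally Lipschitz off $\mathcal P$, equals $v^*$ off $\mathcal M_*$, and satisfies $|\nabla v|\le\Lambda/s$ on $\{s<2\eta\}$. Let $\theta_v=\arccos v_3\ge\vartheta$, and let $\varphi$ be the azimuth of $v$.

**Proposition 4.2.** *For such $v$ and small $\eta$,*
$$\begin{aligned}E_{\xi,\eta}(Q_{\xi,\eta})\le{}&\mathcal L_{\xi,\eta}+\frac C\eta\int_{\mathcal M_*}(|X|-v_3)+C'\eta\\&+\eta\int_{\mathcal M_*\cap\{s>\eta\}}\Big[\Big(\frac1a+C\big(|X|+\lambda^{-1}+\eta\big)\Big)|\nabla\varphi|^2+C|\nabla v_3|^2\Big],\end{aligned}$$
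*where $C$ depends only on $\mathcal M$, and $C'$ only on $\mathcal M$, $\mathcal P$ and $\Lambda$.*

*Proof.* With $r=\eta t$, define
$$u=(q,\psi)=\min\{1,(2-2r/r_0)_+\}\Big[u_{\lambda,\vartheta(\omega)}(t)+\big(0,(\theta_v-\vartheta)(1-t)_+\big)\Big].$$
Let $R_\varphi$ be the rotation by $\varphi$ about $e_3$. Set $Q=R_\varphi T(u)R_\varphi^{T}$ in $\mathcal C$ and $Q=Q_\infty$ elsewhere. The trace of $Q$ is $Q_v$. We first estimate the energy over $\{s>2\eta\}$.

*Energy along rays.* By the decay, the cut-off causes only an exponentially small error. By (2.4), the added angle costs at most $C(\theta_v-\vartheta)$. This quantity vanishes off $\mathcal M_*$. On $\mathcal M_*$ it is at most $C(|X|-v_3)$, because $|v_3|\le|X|<\frac14$. So each ray has energy at most
$$d_\lambda(\vartheta)+\eta\mathsf H\,m_\lambda(\vartheta)+C(|X|-v_3)+C\eta^2.$$

*Tangential derivatives.* We have $|\partial_\varphi Q|\le C|u|$. Moreover, $\partial_\varphi Q$ is orthogonal to the derivatives of $Q$ in $u$: at $\varphi=0$ the former is odd and the latter are even under the reflection $x_2\mapsto-x_2$. Since $\vartheta$ is Lipschitz, Proposition 2.5(2) gives
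$$\frac12\int_0^\tau|\nabla^\top Q|^2J\,dt\le b(\omega)|\nabla\varphi|^2+C(1+|\nabla\theta_v|^2),\qquad b=\frac12\int_0^\tau|\partial_\varphi Q|^2(1+C\eta t)\,dt.$$

Off $\mathcal M_*$ we have $b\le C\vartheta^2$ and $\sin\vartheta\,|\nabla\varphi|\le|\nabla v^*|\le C$, so the right side is bounded. As a map into $L^2(dt)$, $Q$ is continuous in $\omega$ and equals $Q_\infty$ on $\{\vartheta=0\}$. It is therefore Lipschitz across that set, where $\varphi$ is undefined.

On $\mathcal M_*$, Proposition 2.5 gives $\|u-u_{\pi/2}\|_{L^2}\le C(|X|+\lambda^{-1}+\eta)$. For $u_{\pi/2}$ one has
$$\frac12\int_0^\infty|\partial_\varphi Q|^2\,dt=\int_0^\infty\sin^2\psi_*\,dt=\frac1a.$$
Together with the decay, this gives the stated coefficient of $|\nabla\varphi|^2$.

*Cores.* Over $\{s<2\eta\}$, replace $(q,\psi)$ by $(\chi q,\zeta\psi)$, where
$$\chi=(s/\eta-1)_+,\qquad \zeta=\min\{1,\ s/\min(r,\eta)\}.$$
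This preserves the trace and matches the previous definition at $s=2\eta$.

Over $\{\eta<s<2\eta\}$, the rays have bounded energy and all derivatives in $\omega$ are $O(1/\eta)$ in $L^2(dt)$. The cost is $O(\eta)$.

Over $\{s<\eta\}$, the field takes values in $\mathcal N$, and
$$|\nabla\zeta|+\zeta/s\le C/\max\{s,\min(r,\eta)\}.$$
Up to a further $O(\eta)$, the cost near each point of $\mathcal P$ is thus at most
$$C'\int_0^\infty\int_0^\eta\frac{e^{-r/(C\eta)}\,s\,ds\,dr}{\max\{s,\min(r,\eta)\}^2}\le C'\eta.$$
The segments over $\mathcal P$ have zero capacity, so $Q\in\mathcal A$. ∎

It remains to choose $v$. The idea is to move the singularity of $z\mapsto z/|z|$ from $0$ to a generic nearby value, and to join the two points by a wall of width comparable to $\eta$.

**Lemma 4.3.** *Let $\varepsilon\in(0,1)$ and $\eta_k\to0$. There are $\mathcal P$, $\Lambda$ and, along a subsequence, $(\mathcal P,\Lambda)$-admissible fields $v$ such that*
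$$\limsup\Big(\eta\int_{\mathcal M_*\cap\{s>\eta\}}|\nabla v|^2+\frac1\eta\int_{\mathcal M_*}(|X|-v_3)\Big)\le C\varepsilon,\qquad C=C(\mathcal M).$$

*Proof.* On $G=\{|X|<\frac12\}$, the normalized tangential projection of $e_1$ and its rotation by $\frac\pi2$ form a $C^{1,1}$ frame. We use it to identify tangent vectors with complex numbers. Then $X$ becomes a function $Y\in C^{1,1}(G;\mathbb C)$.

Put $\sigma=\eta/\varepsilon$. Choose $\delta<\frac1{16}$ such that $\mathcal H^2(\{0<|X|<2\delta\})\le\varepsilon^2$, and assume $\sigma<\delta$. For $0<|z_0|<\delta$, let $S$ be the segment $[0,z_0]$ and define
$$\Psi(z)=\frac{z-z_0}{|z-z_0|}\exp\Big(i\min\Big\{1,\frac{\operatorname{dist}(z,S)}\sigma\Big\}\operatorname{Arg}\frac z{z-z_0}\Big).$$
The principal argument is smooth off $S$, and we take the exponent to be $0$ on $S$. The map $\Psi$ is locally Lipschitz off $z_0$, and it equals $z/|z|$ where $\operatorname{dist}(z,S)\ge\sigma$. Set $v=\Psi(Y)$ on $G$ and $v=v^*$ elsewhere.

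*Choice of $z_0$.* We have
$$0\le|X|-v_3=|X|-X\cdot v\le2|Y|\,\mathbf 1_{\{\operatorname{dist}(Y,S)<\sigma\}}.$$
For fixed $z\ne0$, the proportion of $z_0\in B_\delta$ with $\operatorname{dist}(z,S)<\sigma$ is at most $C\sigma/|z|$. It is zero if $|z|\ge2\delta$. Hence the mean over $z_0$ of $\eta^{-1}\int(|X|-v_3)$ is at most $C\varepsilon$.

By Fatou's lemma and Sard's theorem, there are a regular value $z_0\neq0$ of $Y$ and a subsequence along which this integral has upper limit at most $C\varepsilon$. The set $\mathcal P=Y^{-1}(z_0)$ is finite, and $|Y-z_0|\ge c(z_0)\,s$ on $\mathcal M_*$.

*Gradient.* Let $Y_1,Y_2$ be the components of $Y$ parallel and perpendicular to $z_0$. Then
$$|\nabla v|^2\le C\Big(1+\frac{|\nabla Y|^2}{|Y-z_0|^2}+\sum_{i=1}^2\frac{|\nabla Y_i|^2}{Y_i^2+\sigma^2}\Big).\tag{4.1}$$
Indeed, differentiating the first factor of $\Psi$ and the argument gives at most $C|\nabla Y|\big(|Y-z_0|^{-1}+(|Y|+\sigma)^{-1}\big)$. Differentiating the cut-off gives a term supported in $\{\operatorname{dist}(Y,S)<\sigma\}$. If the nearest point of $S$ is interior, this term is at most $\pi|\nabla Y_2|/\sigma$, and $|Y_2|<\sigma$. Otherwise it is at most $\pi|\nabla Y|/\sigma$, and either $|Y|<\sigma$ or $|Y-z_0|<\sigma$.

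By (4.1), $v$ is admissible with $\Lambda$ independent of $\eta$. The second term in (4.1) has integral $O(|\ln\eta|)$ over $\{s>\eta\}$. For the last term, fix $\chi\in C_c^1(G)$ with $\chi\ge0$ and $\chi=1$ on $\mathcal M_*$. Since $Y\in C^{1,1}$,
$$\int\chi\frac{|\nabla Y_i|^2}{Y_i^2+\sigma^2}=-\frac1\sigma\int\arctan\Big(\frac{Y_i}\sigma\Big)\operatorname{div}(\chi\nabla Y_i)\le\frac C\sigma=\frac{C\varepsilon}\eta.\qquad∎$$

*Proof of Theorem 1.3.* The lower bound is (3.2), and (1.2) was proved in Proposition 2.5. Take any sequence with $\eta\to0$ and $\xi\le\eta/\lambda_0$. On $\mathcal M_*$ we have $|\nabla\varphi|+|\nabla v_3|\le C|\nabla v|$. So Proposition 4.2 and Lemma 4.3 give a subsequence along which
$$\limsup\big(E_{\xi,\eta}(Q_{\xi,\eta})-\mathcal L_{\xi,\eta}\big)\le C\varepsilon.$$
As the sequence and $\varepsilon$ are arbitrary, the theorem follows. ∎

## 5 The Energy of Boojums

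We now prove Theorem 1.4, writing $\lambda=\eta/\xi\to\infty$. The points of $Z$ are non-degenerate critical points of $x_3|_{\mathcal M}$, so there are finitely many.

Near one of them, write $\mathcal M$ as the graph of a function $h(x)$, with $x\in\mathbb R^2$ centred at that point. The metric is Euclidean up to a factor $1+O(|x|^2)$, and $|X|$ is comparable to $|x|$. The azimuth of $v^*$ is $\arg\nabla h$. Up to a common sign, the eigenvalues of $\mathsf A=D^2h(0)$ are $\kappa_1$ and $\kappa_2$. In terms of the polar angle $\phi$ of $x$,
$$\int_0^{2\pi}|\partial_\phi\arg\mathsf Ax|^2d\phi=\int_0^{2\pi}\frac{\kappa_1^2\kappa_2^2\,d\phi}{(\kappa_1^2\cos^2\phi+\kappa_2^2\sin^2\phi)^2}=2\pi\varkappa,\qquad \varkappa:=\frac{\kappa_1^2+\kappa_2^2}{2|\kappa_1\kappa_2|}.$$
Note that $\mathsf B=\frac{2\pi}a\sum_Z\big(\frac13+\frac23\varkappa\big)$.

*Proof of the upper bound in Theorem 1.4.* Write $\arg\nabla h=\pm\phi+b(x)$, where $b$ is single-valued and bounded and $|\nabla b|\le C/|x|$. Let $\chi$ be a smooth cut-off which vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. Near each point of $Z$, let $v$ be the unit tangent field with azimuth
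$$\varphi=\pm\phi+\chi(\eta^{-2/3}|x|)\,b(x).$$
Elsewhere let $v=v^*$. This field is admissible with $\mathcal P=Z$, and $|\nabla v|\le C/s$.

Since $v=v^*$ for $|x|\ge\eta^{2/3}$, we have $\int(|X|-v_3)\le C\eta^2$. Also $|\nabla v_3|=|\nabla(X\cdot v)|\le C$ and $\int|X||\nabla\varphi|^2\le C$. Finally, $\nabla\arg\nabla h=\nabla\arg\mathsf Ax+O(1)$, so
$$\int_{\mathcal M_*\cap\{s>\eta\}}|\nabla\varphi|^2=2\pi\sum_Z\Big(\frac13+\frac23\varkappa\Big)|\ln\eta|+O(1).$$
Proposition 4.2 gives the claim. ∎

By (3.2), we now know that
$$\mathcal X\le C\eta|\ln\eta|,\qquad \int_{\mathcal M}\mathcal E\le C\eta^2|\ln\eta|.\tag{5.1}$$

For the lower bound we regard the profile on each ray as an order parameter. Fix $L\ge1$. For a horizontal unit vector $w$, let
$$\gamma(w)=Q_{\cos\psi_*e_3+\sin\psi_*w}\in L^2((0,L);\mathcal S_0).$$
The map $\gamma$ is a smooth embedding of $\mathbb S^1$. It has constant speed $\sqrt{2b_L}$, where $b_L=\int_0^L\sin^2\psi_*$ tends to $1/a$ as $L\to\infty$. Since $\gamma$ is a trigonometric polynomial, its image $\Gamma$ lies in a finite-dimensional affine space.

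Let $z(x)$ be the orthogonal projection of $P_{\omega(x)}|_{(0,L)}$ onto that space, and put $z^*(x)=\gamma(\mathsf Ax/|\mathsf Ax|)$. The map $z$ is bounded and belongs to $H^1$. For fixed $\beta\in(0,\frac1{10})$,
$$\mathcal X\ge(1-o(1))\,\eta\sum_Z\frac12\int_{B_{\eta^\beta}}|\nabla z|^2.\tag{5.2}$$

**Lemma 5.1.** *For each $\varepsilon>0$ there is $\delta>0$ such that the following holds for a.e. $x$, whenever $\eta$, $1/\lambda$ and $|x|$ are less than $\delta$.*

1. *If $\mathcal E(x)<\delta$, then $\operatorname{dist}(z(x),\Gamma)<\varepsilon$.*
2. *If $\mathcal E(x)<\delta|x|$, then $|z(x)-z^*(x)|<\varepsilon$.*

*Proof.* We argue by contradiction, along rays $P_k$ with $\eta_k$, $1/\lambda_k$, $|x_k|$ and $\mathcal E(x_k)$ tending to $0$. By Lemma 2.1, a subsequence converges to a path with horizontal initial director and with $F_\infty\le d_\infty(\frac\pi2)$. By the equality case of (2.1), the limit is $Q_{\cos\psi_*e_3+\sin\psi_*w}$ for some horizontal $w$. This proves (1).

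For (2), assume also that $\mathcal E(x_k)=o(|x_k|)$. On $[0,1]$, choose a continuous leading eigenvector $n^k$ of $P_k$ which converges to $\cos\psi_*e_3+\sin\psi_*w$. Then $\psi_k=\arccos n^k_3$ converges to $\psi_*$ uniformly and weakly in $H^1(0,1)$. Let $\alpha_k=\psi_k(0)-\vartheta\ge0$, and note that $\alpha_k\to0$.

Consider the path equal to $T(p(P_k),\psi_k)$ on $[0,1]$ and to $\Pi_1P_k$ afterwards. It is continuous, because $\psi_k(1)<\frac\pi2$. It has the same density as $\Pi_1P_k$, so its weighted energy is at most $\mathcal R$.

Now subtract $\alpha_k(1-t)$ from its angle on $[0,1]$. After a rotation about $e_3$, the new path is a competitor for $\mathcal I$. By (2.4), the energy changes by
$$\alpha_k\Big(\int_0^1\big(2\psi_*'-a^2(1-t)\sin2\psi_*\big)\,dt+o(1)\Big)\le-c\,\alpha_k.$$
Hence $c\,\alpha_k\le\mathcal R-\mathcal I\le\mathcal E=o(|X|)$. Since $n^k(0)$ is tangent,
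$$|n^k(0)-v^*|^2=2\,\frac{|X|-n_3^k(0)}{|X|}\le\frac{2\alpha_k}{|X|}\to0.$$
Thus $\mathsf Ax_k/|\mathsf Ax_k|\to w$, which proves (2). ∎

We use the ball construction in the following form [12], see also [11]. Let $K\subset B_{2\varrho}\subset\mathbb R^2$ be a compact set covered by finitely many discs whose radii have sum at most $r<\varrho$. If $w:\overline B_{4\varrho}\setminus K\to\mathbb S^1$ is $C^1$ and has degree $\pm1$ on $\partial B_{4\varrho}$, then
$$\int_{B_{4\varrho}\setminus K}|\nabla w|^2\ge2\pi\ln(\varrho/r).\tag{5.3}$$

*Proof of the lower bound in Theorem 1.4.* Fix a point of $Z$ and write $A_\varrho=B_{2\varrho}\setminus B_\varrho$.

*Outer region.* Let $\eta^{2/3-\beta}\le\varrho\le\eta^\beta$. By (5.1), the proportion of $A_\varrho$ on which $\mathcal E\ge\delta|x|$ is at most
$$C\eta^2|\ln\eta|/(\delta\varrho^3)\le C\delta^{-1}\eta^{3\beta}|\ln\eta|.$$
Lemma 5.1(2) therefore shows that
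$$z(\varrho\,\cdot)\to z^*\quad\text{in }L^2(A_1),\text{ uniformly in this range of }\varrho.\tag{5.4}$$
By lower semicontinuity and scale invariance, $\frac12\int_{A_\varrho}|\nabla z|^2\ge2\pi b_L\varkappa\ln2-o(1)$, again uniformly. Summing over dyadic annuli gives
$$\frac12\int_{B_{\eta^\beta}\setminus B_{\eta^{2/3-2\beta}}}|\nabla z|^2\ge\Big(2\pi b_L\varkappa\Big(\frac23-3\beta\Big)-o(1)\Big)|\ln\eta|.\tag{5.5}$$

*Inner region.* Fix a small $\varepsilon>0$. Below, constants may depend on $L$, $\beta$ and $\varepsilon$, except for $C_L$, which depends only on $L$.

By (5.1) and (5.2), $\int_{B_{\eta^\beta}}|\nabla z|^2\le C|\ln\eta|$. So one of the dyadic annuli between the radii $\eta^{2/3-\beta}$ and $\eta^{2/3-2\beta}$ has energy at most $C$. By Fubini's theorem and (5.4), it contains a circle $\partial B_\varrho$ on which $z$, after rescaling, is bounded in $H^1$ and tends to $z^*$ in $L^2$. Hence $z-z^*\to0$ uniformly on this circle.

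Redefine $z$ on $B_{5\varrho}\setminus B_\varrho$ by extending these boundary values $0$-homogeneously. The added energy is bounded. By Lemma 5.1(1) and (5.1), the set $\{\operatorname{dist}(z,\Gamma)\ge\varepsilon\}$ has area at most $C\eta^2|\ln\eta|$.

After mollifying at a sufficiently small scale, we may assume the following: $z$ is smooth, its energy has increased by at most $1$, it is uniformly close to $z^*$ outside $B_{3\varrho/2}$, and $\{\operatorname{dist}(z,\Gamma)>2\varepsilon\}$ has area at most $C\eta^2|\ln\eta|$.

By the coarea formula and the Cauchy-Schwarz inequality, there is a regular value $\sigma\in(2\varepsilon,3\varepsilon)$ of $\operatorname{dist}(z,\Gamma)$ whose level set has length at most $C\eta|\ln\eta|$. Thus $K=\{\operatorname{dist}(z,\Gamma)\ge\sigma\}\subset B_{2\varrho}$ is covered by finitely many discs of total radius at most $C\eta|\ln\eta|$.

Off $K$, define $w$ by requiring $\gamma(w)$ to be the point of $\Gamma$ nearest to $z$. Then $w$ has degree $\pm1$ on $\partial B_{4\varrho}$, and
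$$\tfrac12|\nabla z|^2\ge(1-C_L\varepsilon)\,b_L|\nabla w|^2.$$
Since $\varrho\ge\eta^{2/3-\beta}$, inequality (5.3) gives, for the original map $z$,
$$\frac12\int_{B_\varrho}|\nabla z|^2\ge(1-C_L\varepsilon)\frac{2\pi b_L}3|\ln\eta|-C.\tag{5.6}$$

Add (5.5) and (5.6), and insert the result into (5.2). Letting $\eta\to0$, then $\varepsilon,\beta\to0$, and finally $L\to\infty$, we obtain $\liminf\mathcal X/(\eta|\ln\eta|)\ge\mathsf B$. The conclusion follows from (3.2). ∎

## 6 Analysis of Possible Defects

*Proof of Theorem 1.5.* Write $Q=Q_{\xi,\eta}$, $\lambda=\eta/\xi$ and $\delta=\operatorname{dist}(\mathcal N,\mathcal B)-\delta^*$. By Theorem 1.3 and (3.2), $\mathcal X\to0$. In the setting of Theorem 1.4 we also have (5.1). It therefore suffices to bound the integral by $C\mathcal X$.

We first note that $Q$ is continuous in $\Omega$. For fixed $\xi$ and $\eta$, the potentials are bounded on $\{|Q|\le\sqrt{2/3}\}$. Comparison with the harmonic replacement $Q^h$ on a ball $B_r\subset\Omega$ gives $\int_{B_r}|\nabla(Q-Q^h)|^2\le Cr^3$, and Campanato's iteration gives Hölder continuity. On $\{Q\ne0\}$ the Euler-Lagrange equation holds, so $Q$ is smooth there.

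Let $O=\{x\in\Omega:Q(x)\neq0,\ \operatorname{dist}(Q(x),\mathcal N)>\delta\}$. If a ray meets $O$, then (2.3) gives $\mathcal R\ge c\lambda\delta^2$. For large $\lambda$ this exceeds $2\mathcal I_0$, so $\mathcal R\le2\mathcal E$ on such rays. Consequently
$$E_{\xi,\eta}(Q;O)\le2\mathcal X.\tag{6.1}$$

The set $\mathcal B'=\{B\in\mathcal B:0<|B|<2\}$ is a smooth three-dimensional manifold of finite volume. Define
$$\Theta:O\times\mathcal B'\to\mathcal S_0,\qquad \Theta(x,B)=Q(x)-B.$$
Both $-\mathcal B$ and $Q(O)$ are null sets in the five-dimensional space $\mathcal S_0$. So for a.e. $A$ with $|A|<\delta^*$, the set $\{Q-A\in\mathcal B\}$ is the projection to $O$ of the fibre $\Theta^{-1}(A)$.

At a regular point of $\Theta$, let $\mathbf t$ be the unit tangent to the fibre and $J\Theta$ the coarea factor. By Cramer's rule, the components of $(J\Theta)\,\mathbf t$ are, up to sign, the $5\times5$ minors of $D\Theta$. The minors which give the $x$-component $\mathbf t_x$ contain exactly two columns of $\nabla Q$. Hence $J\Theta\,|\mathbf t_x|\le C|\nabla Q|^2$.

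For a.e. $A$, the critical points form an $\mathcal H^1$-null subset of the fibre. The coarea formula and (6.1) now give
$$\int_{|A|<\delta^*}\mathcal H^1(\{Q-A\in\mathcal B\})\,dA\le\int_{O\times\mathcal B'}J\Theta\,|\mathbf t_x|\le C\int_O|\nabla Q|^2\le C\mathcal X.\qquad∎$$

## 7 Particle Shapes

We verify (R) for two classes of particles, using the embedding $W^{1,3/2}(\mathcal M)\subset H^{1/2}(\mathcal M)$.

*Particles of class $C^{1,1}$.* For $b\in\mathbb S^2$ let $X_b=b-(b\cdot\nu)\nu$. By Fubini's theorem, $\int_{\mathcal M}|X_b|^{-3/2}<\infty$ for a.e. $b$. For such $b$, the field $v^0=X_b/|X_b|$ belongs to $W^{1,3/2}$, and (R) holds with $\mathcal M'=\{X_b\ne0\}$. This covers the spherocylinder of [6, Section 6], which is not $C^2$.

*Polyhedra.* Triangulate $\mathcal M$ and choose a unit vector along each edge. In a given triangle, let $\beta_i$ be the barycentric coordinates. Let $\alpha_i\in\mathbb R$ be an angle, in a fixed frame of the triangle's plane, of the vector chosen on $\{\beta_i=0\}$. Define $v^0$ in the triangle by the angle
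$$\frac{\alpha_1\beta_2\beta_3+\alpha_2\beta_1\beta_3+\alpha_3\beta_1\beta_2}{\beta_2\beta_3+\beta_1\beta_3+\beta_1\beta_2}.$$
This field is continuous across edges. Its gradient is at most $C$ divided by the distance to the vertices, so (R) holds. In particular, the energy computed for the cube in [6, Section 6] is the limit of the rescaled minimal energies around the cube itself.

*The sphere.* For the unit ball and $\xi=O(\eta^2)$, formula (1.3) becomes
$$E_{\xi,\eta}(Q_{\xi,\eta})=\frac{\sqrt[4]{24}\,\pi(4-\pi)}\eta+16\pi\Big(1+\ln2-\frac\pi2\Big)+\Big(\frac{8\pi}{\sqrt[4]{24}}+o(1)\Big)\eta|\ln\eta|.$$
The first term is the one found in [5].
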